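\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\qed}{\hfill{\em Q.E.D.}\medskip}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.} \itshape}{\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Trajectories of spin Calogero models\\ and a converse of the projection method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin Calogero models of a compact simple Lie group $G$ are solved by following the twisted conjugacy class of a geodesic. We determine which curves arise in this way, for every simply connected $G$ and every twist, when the number of spin sites is left free. A periodic curve in the Weyl alcove is a trajectory of a model built on finitely many copies of $G$ if and only if the basic characters are trigonometric polynomials along it. An arbitrary curve is a trajectory of the model with a continuum of sites if and only if these characters are band-limited, and the bands give the sharp bound on the velocities. These are analogues of the Helton--Vinnikov theorem for compact groups. We also prove Potapov's factorization theorem for every $G$ and, in the untwisted case, a version with time reversal symmetry. As a consequence, the models built on diagram automorphisms have the same trajectories as the untwisted models of the orbit Lie groups.
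\end{abstract}

\section{Introduction}

Many integrable systems of Calogero type are projections of free motion \cite{OP,KKS,Res}. Feh\'er and Pusztai \cite{FP} proved this for the spin models that the construction of Li and Xu \cite{LiXu} attaches to the Alekseev--Meinrenken $r$-matrices \cite{AM}. The particle positions are obtained by taking the twisted conjugacy class of a geodesic in a Lie group. The framework includes a product of $N$ copies of one group with a cyclic twist, which for the unitary groups gives models of Blom and Langmann \cite{BL} and Polychronakos \cite{Poly}. The continuous version of this construction is Yang--Mills theory on a cylinder, whose relation to Calogero systems was developed in \cite{GN}.

The projection method computes the trajectories, but it does not say which curves are trajectories. For the rational model of real symmetric matrices this inverse question is a famous one. The positions are the eigenvalues of $X+tY$, and the question is the Lax conjecture, settled by the theorem of Helton and Vinnikov \cite{HV,LPR}. The evident necessary conditions, real roots and a degree bound, turn out to be sufficient.

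The purpose of this paper is to answer the inverse question for the trigonometric models of all compact simply connected simple groups, with arbitrary twist. Along a trajectory the characters of the group element are entire functions of time, and their growth is limited by the velocity. We prove that there is no other restriction. Every curve in the alcove with this property is a trajectory of the continuous model, with exactly the velocity bound suggested by its growth. If the curve is periodic, then it is the projection of a closed geodesic in $G^N$ for some finite $N$. No genericity is assumed, and the curve may meet the walls of the alcove.

The closest earlier results known to us concern the unitary groups without twist. There the periodic problem is closely related to the realization of distinguished varieties by Agler and McCarthy \cite{AMc} and to the determinantal representations in \cite{GKVW}. Multiplicative integrals for matrix inner functions are due to Potapov \cite{Pot}, and the factorization of polynomial loops in $SU(2)$ underlies quantum signal processing \cite{Haah}. A non-compact relative in rank one is the description of Hill discriminants by Marchenko and Ostrovskii \cite{MO}. We know of no earlier solution for general $G$ or for twisted classes.

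Several ideas in the proofs have earlier sources. Starting from a companion matrix and correcting it by a spectral factorization is the plan of \cite{GKVW}. We replace the companion matrix by Steinberg's cross-section and factorize on a large contour in the complex time plane. The maximum principle then gives the sharp growth, as in complex interpolation \cite{CCRSW} and in \cite{Don}. Collisions are removed by an analogue of Nuij's deformation \cite{Nuij}, and closed geodesics are obtained by the folding construction of Bott and Samelson \cite{BS}.

Section 2 sets up the models and states the two principal theorems. In Section 3 a curve in the alcove is lifted to the group, and in Section 4 the lift is factorized into geodesics. Section 5 treats periodic curves. Section 6 deals with time reversal and with examples, and Section 7 with the questions that remain. The appendices prove two auxiliary lemmas.

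The main results are Theorems 1 and 2 in Section 2, the factorization theorem given by Proposition 4 in Section 4, and Theorem 5 in Section 6.

\section{Spin Calogero trajectories and curves of finite type}

Let $G$ be a compact, connected, simply connected simple Lie group. Its Lie algebra $\G$ carries an invariant Euclidean scalar product, and $G_\C$ is its complexification. An automorphism $\Theta$ defines the twisted action
\be
k\cdot g:=\Theta^{-1}(k)\,g\,k^{-1},\qquad k,g\in G_\C .
\ee
Only the class of $\Theta$ modulo inner automorphisms matters \cite[Section 4]{FP}. We therefore take $\Theta$ to be a diagram automorphism, possibly the identity. It preserves a maximal torus $T$ and a dominant chamber. Let $K$ be the fixed torus in $T$, let $\K$ be its Lie algebra, of dimension $r$, and let $\K_+$ be the intersection of $\K$ with the closed dominant chamber.

Our convention is that $e^X\in T$ acts on a vector of weight $\mu$ as $e^{-\ri\mu(X)}$. For a dominant weight $\nu$ of $G$, let $\rho_\nu$ be the irreducible representation, unitary on $G$, and let $\|g\|_\nu$ be the operator norm of $\rho_\nu(g)$. Complex time is always written $z=t+\ri y$. If $X^+$ denotes the dominant conjugate of $X\in\G$, then
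\be
\|e^{zX}\|_\nu=e^{y\,\nu(X^+)}\qquad (y\ge0).
\label{norm}
\ee
For $\lambda\in\K_+$ the convex hull of the adjoint orbit of $\lambda$ is the compact set
\be
C_\lambda=\{X\in\G \mid \nu(X^+)\le\nu(\lambda)\ \hbox{for all dominant }\nu\}.
\ee

The $\Theta$-fixed weights of $G$ form the weight lattice of a reduced root system $\Sigma$ on $\K$, the orbit root system \cite{Zer}. Its closed chamber is $\K_+$, and its fundamental weights $\omega_1,\dots,\omega_r$ are the sums of those of $G$ over $\Theta$-orbits. Let $W$ be its Weyl group, and let $\hat W$ be generated by the reflections in the hyperplanes $\alpha(q)\in2\pi\Z$, $\alpha\in\Sigma$. Put
\be
\A=\{q\in\K\mid 0\le\alpha(q)\le2\pi\ \ \forall\alpha\in\Sigma_+\},\qquad
\delta(q)=\prod_{\alpha\in\Sigma_+}\sin\frac{\alpha(q)}{2}.
\ee
The orbit sums $m_\mu(q)=\sum_{\mu'\in W\mu}e^{-\ri\mu'(q)}$, with $\mu$ dominant for $\Sigma$, span the ring $\mathcal R$ of $\hat W$-invariant trigonometric polynomials. It is freely generated by the $m_j:=m_{\omega_j}$. We use the following known facts, due to Steinberg \cite{St} for $\Theta=\mathrm{id}$; for general $\Theta$ see \cite{Mo,Spr,MW,Zer}.

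\begin{itemize}
\item[(F1)] The twisted class of $g\in G$ contains $e^q$ for exactly one $q\in\A$, denoted by $[g]$. For each $w\in\hat W$ there is $u\in G$ with $u\cdot e^Z=e^{wZ}$ for all $Z\in\K_\C$.
\item[(F2)] Restriction identifies the invariant regular functions on $G_\C$ with $\mathcal R$. This defines $\varpi=(m_1,\dots,m_r):G_\C\to\C^r$. The map $Z\mapsto\varpi(e^Z)$ sends $\K_\C$ onto $\C^r$, and its fibres are the $\hat W$-orbits.
\item[(F3)] If $\delta(Z)\ne0$, then the fibre of $\varpi$ through $e^Z$ is a single orbit, the stabilizer of $e^Z$ is $K_\C$, and $(kK_\C,Z)\mapsto k\cdot e^Z$ is locally biholomorphic there. The points of such orbits are called regular.
\item[(F4)] There is a polynomial map $s:\C^r\to G_\C$ with $\varpi\circ s=\mathrm{id}$.
\end{itemize}

The {\em $N$-site model} is the model of \cite{FP} for the group $G^N$ and the automorphism $\hat\Theta$ defined by
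\be
\hat\Theta^{-1}(k_1,\dots,k_N)=(\Theta^{-1}(k_N),k_1,\dots,k_{N-1}).
\ee
The product map $G^N\to G$ identifies the two spaces of twisted classes, so the particle coordinate is $q/N$ with $q\in\A$. By \cite[Proposition 2]{FP}, the motions of this spin Calogero model are the projections of the geodesics of $G^N$, as long as $q$ stays in the open alcove. Projection also continues them through the walls. Collecting the constant factors on the left, we see that the {\em trajectories} of the model are the curves
\be
q(t)=\bigl[\,g_0\,e^{tH_1/N}\cdots e^{tH_N/N}\,\bigr],\qquad g_0\in G,\quad H_j\in\G .
\label{fin}
\ee
For $N=1$ these are the compact models in Section 5 of \cite{FP}. The trajectories of the {\em continuous model} are the curves
\be
q(t)=[\,g_0\Phi(1,t)\,],\qquad
\partial_x\Phi(x,z)=z\,\Phi(x,z)H(x),\quad \Phi(0,z)=1,
\label{cont}
\ee
where $H:[0,1]\to\G$ is integrable. Up to a gauge transformation, this is the class of the holonomy along a straight line $A+tH$ in the space of connections. Step functions $H$ give (\ref{fin}).

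\medskip\noindent{\bf Definition.} A curve $q:\R\to\A$ has {\em type} $\lambda\in\K_+$ if the functions $c_j(t)=m_j(q(t))$ extend to entire functions satisfying
\be
|c_j(t+\ri y)|\le C\,e^{\omega_j(\lambda)y}\qquad (y\ge0,\ \ j=1,\dots,r).
\label{type}
\ee

Complex conjugation permutes the $m_j$, say $\bar m_j=m_{j^*}$ on $\K$, so (\ref{type}) also controls the lower half-plane. By the Paley--Wiener--Schwartz theorem it says that $c_j$ only contains harmonics $e^{-\ri\omega t}$ with $-\omega_{j^*}(\lambda)\le\omega\le\omega_j(\lambda)$. Note that the definition involves nothing but the root system $\Sigma$.

Let $\E_\lambda$ be the set of entire maps $g:\C\to G_\C$ such that
\be
g(\R)\subset G,\qquad \|g(t+\ri y)\|_\nu\le e^{\nu(\lambda)y}\quad\hbox{for all $y\ge0$ and all $\nu$}.
\ee

\begin{stat}{Theorem 1}
For $\lambda\in\K_+$ and a curve $q:\R\to\A$ the following are equivalent.
\begin{itemize}
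\item[(a)] The curve has type $\lambda$.
\item[(b)] There is $g\in\E_\lambda$ with $q(t)=[g(t)]$.
\item[(c)] The curve is a trajectory (\ref{cont}) with $H(x)\in C_\lambda$ almost everywhere.
\item[(d)] The curve is a locally uniform limit of trajectories (\ref{fin}) with all $H_j\in C_\lambda$.
\end{itemize}
Moreover, every trajectory (\ref{cont}) has a type $\lambda$ with $|\lambda|\le\int_0^1|H(x)|\,dx$.
\end{stat}

\begin{stat}{Theorem 2}
A periodic curve $q:\R\to\A$ of type $\lambda$ is the projection of a closed geodesic of $G^N$ for some $N$. More precisely, it has the form (\ref{fin}) with all $H_j$ in one adjoint orbit contained in $C_\lambda$. Consequently, a periodic curve is a trajectory of some $N$-site model if and only if all $m_j(q(t))$ are trigonometric polynomials.
\end{stat}

The necessity of the growth condition is elementary. Gronwall's inequality and (\ref{norm}) give
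\be
\|g_0\Phi(1,t+\ri y)\|_\nu\le e^{y\,\nu(\Lambda)},\qquad \Lambda=\int_0^1H(x)^+\,dx,\quad y\ge0 .
\label{gron}
\ee
In particular (c) implies (b). For a $\Theta$-fixed $\nu$, the twining character $\chi_\nu(g)=\mathrm{tr}(U_\nu\rho_\nu(g))$ is invariant, where the unitary operator $U_\nu$ implements $\Theta$ and fixes the highest weight vector. Only $\Theta$-fixed weights contribute to its restriction to $K$, so the $\chi_\nu$ are unitriangular in the orbit sums. Hence $m_j$ is a linear combination of $\chi_\nu$ with $\nu\le\omega_j$ in the dominance order. Since $|\chi_\nu(g)|\le\dim\rho_\nu\,\|g\|_\nu$, (b) implies (a). The same argument applied to (\ref{gron}) proves the last sentence of Theorem 1, with $\lambda$ the orthogonal projection of $\Lambda$ to $\K$.

\section{Lifting to the group}

We now prove the converse implication from (a) to (b).

\begin{stat}{Proposition 3}
Every curve of type $\lambda$ has the form $[g(t)]$ with $g\in\E_\lambda$.
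\end{stat}

The proof rests on four lemmas. Let $\mathcal R(d)$ be the span of the $m_\mu$ with $\mu(\lambda)\le d$. The monomials $\prod m_j^{n_j}$ are unitriangular in the orbit sums, so those with $\sum n_j\omega_j(\lambda)\le d$ span $\mathcal R(d)$. Regard $f\in\mathcal R$ as a polynomial on $\C^r$, and put $c=(c_1,\dots,c_r)$ for a curve of type $\lambda$. Then
\be
|f(c(t+\ri y))|\le C_f\,e^{dy}\qquad (f\in\mathcal R(d),\ y\ge0).
\label{filt}
\ee

\begin{stat}{Lemma 3.1}
For a curve of type $\lambda$ there are constants $C_\nu$ such that $\varpi(e^Z)=c(t+\ri y)$ and $y\ge0$ imply $\|e^Z\|_\nu\le C_\nu e^{\nu(\lambda)y}$.
\end{stat}

\noindent{\bf Proof.} Acting by $W$, we may assume that $Z=X+\ri Y$ with $X\in\K$ and $Y\in\K_+$. Then $\|e^Z\|_\nu=e^{\nu(Y)}$. The numbers $e^{-\ri\mu(Z)}$, $\mu\in W\omega_j$, are the roots of a monic polynomial whose $k$-th coefficient $a_k$ is the value of an element of $\mathcal R(k\omega_j(\lambda))$. Their moduli are at most $2\max_k|a_k|^{1/k}$, so (\ref{filt}) gives $\omega_j(Y)\le\omega_j(\lambda)y+C$. On $\K$, every dominant $\nu$ is a non-negative combination of the $\omega_j$. \qed

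The next lemma moves a curve off the walls without changing its type. It is proved in Appendix A.

\begin{stat}{Lemma 3.2}
A curve $q$ of type $\lambda$ is the uniform limit, as $\varepsilon\to0$, of curves $q_\varepsilon$ of type $\lambda$ lying in the open alcove. Every period of $q$ is a period of $q_\varepsilon$.
\end{stat}

\begin{stat}{Lemma 3.3}
The set $\E_\lambda$ is compact for locally uniform convergence. More generally, for $R=1,2,\dots$ let $g_R$ be a holomorphic $G_\C$-valued map on the upper half-disc of radius $R$, with continuous $G$-valued boundary values on $(-R,R)$. Suppose that $\|g_R\|_\nu\le C_\nu e^{\nu(\lambda)y}$ with $C_\nu$ independent of $R$. Then the $g_R$ extend to the full discs, and a subsequence converges locally uniformly to an element of $\E_\lambda$.
\end{stat}

\noindent{\bf Proof.} Extend $g_R$ by Schwarz reflection, using the conjugation $g\mapsto\bar g$ of $G_\C$ that fixes $G$. Since $\|\bar g\|_\nu$ is the norm of $g$ in the dual representation, the extensions are locally uniformly bounded. In a faithful representation $G_\C$ is closed in the space of matrices, so Montel's theorem gives an entire limit $g$ with values in $G_\C$ and $g(\R)\subset G$. In the upper half-plane the function $\log\|g\|_\nu-\nu(\lambda)y$ is subharmonic and bounded above, and it vanishes on $\R$. By the Phragm\'en--Lindel\"of principle it is non-positive. \qed

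We shall use the Iwasawa decomposition of loop groups \cite[Chapter 8]{PS}, \cite{Don}. It holds for any compact connected group in place of $G$, and the Riemann mapping theorem puts it in the following form.

\begin{itemize}
\item[(F5)] Let $\Omega\subset\C$ be a bounded simply connected domain with smooth boundary, and let $k:\partial\Omega\to G_\C$ be smooth. Then there is a holomorphic map $b:\Omega\to G_\C$, smooth up to the boundary, such that $b^{-1}k\in G$ on $\partial\Omega$.
\end{itemize}

Consider the set of `normal' elements
\be
\N=\{u\cdot e^Z\mid u\in G,\ Z\in\K_\C\}.
\ee
We have $\|u\cdot e^Z\|_\nu=\|e^Z\|_\nu$. By (F2), an element of $\N$ lies in $G$ whenever its image under $\varpi$ lies in $\varpi(e^\A)$.

\begin{stat}{Lemma 3.4}
Let $\Omega$ be as in (F5), and let $\sigma:\partial\Omega\to G_\C$ be a smooth map with regular values. Then there is a holomorphic map $b:\Omega\to G_\C$, smooth up to the boundary, such that $b^{-1}\cdot\sigma\in\N$ on $\partial\Omega$.
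\end{stat}

\noindent{\bf Proof.} For $z\in\partial\Omega$ define
\be
F_z=\{kG\in G_\C/G\mid k^{-1}\cdot\sigma(z)\in\N\}.
\ee
By (F3) we can write $\sigma(z)=k_0\cdot e^Z$, with $k_0$ and $Z$ locally smooth in $z$. If $kG\in F_z$, then (F1) and (F2) give $k^{-1}\cdot\sigma(z)=u\cdot e^Z$ for some $u\in G$, and hence $k_0^{-1}ku\in K_\C$. Thus $F_z=k_0K_\C G/G\simeq K_\C/K\simeq\R^r$. The $F_z$ form a smooth bundle over $\partial\Omega$ with contractible fibres, so it has a smooth section. The polar decomposition of $G_\C$ lifts this section to a smooth map $k:\partial\Omega\to G_\C$. Apply (F5) to $k$. \qed

To prove Proposition 3, we may assume that $q$ lies in the open alcove, by Lemma 3.2 and the compactness of $\E_\lambda$. Then the entire function $\delta^2(c(z))$ has discrete zeros, none of them real. For each $R$ choose a domain $\Omega_R$ as in (F5), contained in the upper half-plane and containing the half-disc of radius $R$, whose boundary contains $[-R,R]$ and avoids these zeros. Apply Lemma 3.4 to $\sigma(z)=s(c(z))$, and put
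\be
g_R(z)=b(z)^{-1}\cdot s(c(z)).
\ee
This map is holomorphic in $\Omega_R$, satisfies $\varpi(g_R)=c$, and takes values in $\N$ on the boundary. It is therefore $G$-valued on $[-R,R]$, and Lemma 3.1 gives
\be
\log\|g_R(z)\|_\nu-\nu(\lambda)y\le\log C_\nu\qquad (z\in\partial\Omega_R).
\ee
The left-hand side is subharmonic, so the inequality holds throughout $\Omega_R$. The constants do not depend on $R$. Lemma 3.3 now yields $g\in\E_\lambda$ with $\varpi(g)=c$, that is, $[g(t)]=q(t)$. This proves Proposition 3.

\section{Factorization into geodesics}

The following result extends Potapov's representation \cite{Pot} of entire inner functions to all $G$. It also locates the integrand in the convex hull of an orbit.

\begin{stat}{Proposition 4}
The elements of $\E_\lambda$ are exactly the maps $g(z)=g_0\Phi(1,z)$, where $g_0\in G$ and $\Phi$ solves the equation in (\ref{cont}) with a measurable $H:[0,1]\to C_\lambda$. Each of them is a locally uniform limit of products $g_0e^{zH_1/N}\cdots e^{zH_N/N}$ with $H_j\in C_\lambda$.
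\end{stat}

One inclusion is (\ref{gron}). For the other, the key point is that
\be
\E_\lambda=\E_{\lambda/2}\,\E_{\lambda/2}.
\label{split}
\ee
To see this, let $g\in\E_\lambda$ and take domains $\Omega_R$ as above. On $\partial\Omega_R$ write the polar decomposition $g=e^{\ri X}u$, with smooth $X(z)\in\G$ and $u(z)\in G$. Here $X$ vanishes on $[-R,R]$. Apply (F5) to $k=e^{\ri X/2}$, obtaining $b_R$. On the boundary $b_R\in e^{\ri X/2}G$ and $b_R^{-1}g\in Ge^{\ri X/2}G$. By (\ref{norm}),
\be
\|b_R\|_\nu=\|b_R^{-1}g\|_\nu=\|g\|_\nu^{1/2}\le e^{\nu(\lambda)y/2}\qquad\hbox{on }\partial\Omega_R .
\ee
Both factors are $G$-valued on $[-R,R]$. By the maximum principle, both obey the last bound inside $\Omega_R$. Lemma 3.3 gives (\ref{split}).

Iterate (\ref{split}) and move the values at $z=0$ to the left. For every power $N$ of $2$ we obtain
\be
g(z)=g(0)\,f_1(z/N)\cdots f_N(z/N),\qquad f_j\in\E_\lambda,\quad f_j(0)=1 .
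\ee
Put $H_j=f_j'(0)\in\G$. In a fixed representation, the compactness of $\E_\lambda$ gives $f_j(\zeta)=e^{\zeta H_j}+O(\zeta^2)$ for small $\zeta$, uniformly in $j$ and $N$. Setting $\zeta=\ri y$, comparing (\ref{norm}) with the bound on $\|f_j(\ri y)\|_\nu$, and letting $y\downarrow0$, we find $\nu(H_j^+)\le\nu(\lambda)$. Thus $H_j\in C_\lambda$. For bounded $z$ each factor has norm $1+O(1/N)$, so a telescoping sum gives
\be
g(z)=g(0)\,e^{zH_1/N}\cdots e^{zH_N/N}+O(1/N)
\label{prod}
\ee
locally uniformly in $z$.

The product of exponentials in (\ref{prod}) is $\Phi_N(1,z)$, where $\Phi_N$ solves the equation in (\ref{cont}) for a step function with values $H_1,\dots,H_N$. A subsequence of these step functions converges in the weak$^*$ topology of $L^\infty$ to some $H$. It takes values in $C_\lambda$, because $C_\lambda$ is compact and convex. For fixed $z$ the maps $\Phi_N(\cdot,z)$ are uniformly Lipschitz. Any uniform limit of them along this subsequence solves the integral form of the equation for $H$, whose solution $\Phi$ is unique. Hence $g(z)=g(0)\Phi(1,z)$, and Proposition 4 is proved.

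It follows that (b) implies both (c) and (d). Conversely, (d) implies (b), because the products in (d) belong to the compact set $\E_\lambda$. Together with Section 2 and Proposition 3, this completes the proof of Theorem 1.

\section{Periodic trajectories and closed geodesics}

For a periodic curve we replace the large contour by the unit circle in the variable $w=e^{\ri z}$. The resulting loop is factorized by the following lemma, proved in Appendix B. Fix a faithful unitary representation of $G$.

\begin{stat}{Lemma 5.1}
Let $\eta\in\K$ satisfy $e^{2\pi\eta}=1$, and let $N$ be divisible by all non-zero differences of the eigenvalues of $\ri\eta$. Let $\gamma$ be a holomorphic $G_\C$-valued map on $0<|w|<1$ with continuous $G$-valued boundary values on $|w|=1$. Suppose that near $w=0$
\be
\gamma=a(w)\,e^{z\eta}\,a'(w),
\label{cart}
\ee
where $a$ and $a'$ are $G_\C$-valued and holomorphic at $0$. Then there are $u_0,\dots,u_N\in G$ with
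\be
\gamma=u_0\,e^{z\eta/N}u_1\,e^{z\eta/N}\cdots u_{N-1}\,e^{z\eta/N}u_N .
\label{bs}
\ee
\end{stat}

We turn to the proof of Theorem 2. Let $L$ be the translation lattice of $\hat W$. Choose an integer $n\ge1$ such that $e^X=1$ for all $X\in nL$, and put $p=n\,|W|!$. Rescaling time and $\lambda$, we may assume that $q$ has period $2\pi/p$.

Suppose first that $q$ lies in the open alcove. The $c_j$ are periodic and of exponential type, so they are Laurent polynomials in $w^p$. The map $\K_\C/L\to\C^r$ is finite of degree $|W|$. By Puiseux's theorem, near $w=0$ the curve $c$ lifts to a meromorphic function of $w^n$ with values in the torus $\K_\C/L$. In other words,
\be
c=\varpi(e^Z),\qquad Z=z\eta+Z_0(w),
\label{puis}
\ee
where $Z_0$ is holomorphic at $0$ and $2\pi\eta\in nL$. In particular $e^{2\pi\eta}=1$, and $e^Z$ is a single-valued function of $w$. Letting $y\to\infty$ in Lemma 3.1 shows that $\eta\in C_\lambda$. There are only finitely many such $\eta$, so we can fix one $N$ that satisfies the hypothesis of Lemma 5.1 for all of them.

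The Laurent polynomial $\delta^2(c)$ is not zero, so it has no zeros on a small punctured disc around $w=0$. There the solutions $k$ of
\be
s(c)=k\cdot e^Z
\label{tors}
\ee
form a holomorphic principal $K_\C$-bundle, by (F3). This bundle is trivial, since $K_\C\simeq(\C^*)^r$ and holomorphic line bundles on an open Riemann surface are trivial. Choose a holomorphic solution $k(w)$.

On a small circle, Birkhoff's factorization \cite[Chapter 8]{PS} gives $k=k_-k_+$. Here $k_+$ is holomorphic inside the circle, and $k_-$, which includes the middle factor, is holomorphic at all finite points outside it. The formula $k_-=kk_+^{-1}$ continues $k_-$ to all $w\ne0$. The map $\sigma=k_-^{-1}\cdot s(c)$ is then holomorphic for $w\ne0$ and equals $k_+\cdot e^Z$ near $0$.

Apply Lemma 3.4 to $\sigma$ on the unit circle, and put $\gamma=b^{-1}\cdot\sigma$. On the circle $\gamma$ is $G$-valued and $[\gamma]=q$. Near $0$ it equals $(b^{-1}k_+)\cdot e^Z$, which has the form (\ref{cart}). Lemma 5.1 gives
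\be
q(t)=\bigl[\,u_0\,e^{t\eta/N}u_1\cdots u_{N-1}\,e^{t\eta/N}u_N\,\bigr].
\label{closed}
\ee

For a general periodic $q$, apply this to the curves $q_\varepsilon$ of Lemma 3.2. The integer $N$ does not depend on $\varepsilon$. Along a sequence $\varepsilon\to0$ we may take $\eta$ constant and the $u_j$ convergent, so (\ref{closed}) holds for $q$ too. It exhibits $q$ as the projection of a geodesic of $G^N$ with period $2\pi N$, and it has the form (\ref{fin}) with all $H_j$ conjugate to $\eta$.

Finally, a curve whose $c_j$ are trigonometric polynomials has type $\lambda$ for a sufficiently large $\lambda$. Conversely, a periodic trajectory has a type by Theorem 1, so its $c_j$ are trigonometric polynomials. This proves Theorem 2.

\section{Time reversal and examples}

The Lax conjecture asks for real symmetric matrices, and not only for Hermitian ones. Our results admit the corresponding refinement. Take $\Theta=\mathrm{id}$. Let $\tau$ be the `transposition' of $G_\C$, the involutive anti-automorphism that fixes $T_\C$ pointwise and exchanges the positive and negative Chevalley generators. It preserves $G$ and all norms $\|\cdot\|_\nu$. The group $S=\{k\in G\mid\tau(k)=k^{-1}\}$ is connected because $G$ is simply connected. For $G=SU(n)$ it is $SO(n)$.

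\begin{stat}{Theorem 5}
Let $\Theta=\mathrm{id}$. A curve has type $\lambda$ if and only if it has the form $[\beta(t)\tau(\beta(t))]$ with $\beta\in\E_{\lambda/2}$. If the curve is periodic, one can choose $\beta(t)=\beta_0e^{tH_1/N}\cdots e^{tH_N/N}$ with $H_j\in C_{\lambda/2}$.
\end{stat}

The `if' part holds because $\beta\tau(\beta)\in\E_\lambda$. For the converse we repeat Sections 3 and 5 for the action $\beta\mapsto k_1\beta k_2^{-1}$ of $S_\C\times S_\C$, whose invariant map is $\tilde\varpi(\beta)=\varpi(\beta\tau(\beta))$. We first supply the analogues of (F4) and (F3).

Let $\varphi_j:SL_2(\C)\to G_\C$ be the homomorphisms of the simple roots. They intertwine matrix transposition with $\tau$. Define
\be
a_j=\varphi_j\left(\begin{pmatrix}1&x_j\\0&1\end{pmatrix}\frac1{\sqrt2}\begin{pmatrix}1&\ri\\ \ri&1\end{pmatrix}\right),
\quad\hbox{so that}\quad
a_j\tau(a_j)=\varphi_j\left(\begin{pmatrix}1&2x_j\\0&1\end{pmatrix}\begin{pmatrix}0&\ri\\ \ri&0\end{pmatrix}\right).
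\ee
Divide the simple roots into two sets of mutually orthogonal roots, and let $a_\pm$ be the products of the $a_j$ over these sets. The element $a_+\tau(a_+)\,a_-\tau(a_-)$ runs over Steinberg's cross-section, which $\varpi$ maps isomorphically onto $\C^r$ \cite[Theorem 7.9]{St}. It is conjugate to $\beta\tau(\beta)$ for $\beta=\tau(a_+)a_-$. Hence $\tilde\varpi$ has a polynomial section.

Suppose next that $\beta\tau(\beta)=he^Zh^{-1}$ with $\delta(Z)\ne0$. Applying $\tau$ shows that $\tau(h)h$ commutes with $e^Z$, so it lies in $T_\C$. Multiplying $h$ on the right by an inverse square root of this element, we arrange that $h\in S_\C$. Then $h'=e^{-Z/2}h^{-1}\beta$ satisfies $h'\tau(h')=1$. Therefore $\beta\in S_\C\,e^{Z/2}S_\C$, and the factors can be chosen locally holomorphic in $\beta$. The stabilizer of $e^{Z/2}$ is the diagonal copy of the finite group $M=\{t\in T\mid t^2=1\}\subset S$. The action of $\hat W$ on these elements is realized in $S\times S$: the simple reflections have representatives in $S$, and translations multiply $e^{Z/2}$ by elements of $M$.

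Lemma 3.4 thus holds for $S_\C\times S_\C$, with $\N$ replaced by $Se^{\K_\C/2}S$ and with each $F_z$ a single point. Since $\|e^{Z/2}\|_\nu=\|e^Z\|_\nu^{1/2}$, the proof of Proposition 3 produces $\beta\in\E_{\lambda/2}$ with $\tilde\varpi(\beta)=c$. In Section 5 we replace $n$ by $4n$. Then $e^{Z/2}$ is a single-valued function of $w^2$, and the analogue of (\ref{tors}) defines an $M$-covering pulled back by $w\mapsto w^2$. This covering is trivial, as $M$ has exponent $2$. The rest of the proof applies with $\eta/2$ in place of $\eta$, and Theorem 5 follows.

As a first example, take $G=SU(n)$. The $m_k$ are the elementary symmetric functions of the eigenvalues. Theorem 5 and Proposition 4 give the following determinantal representation.

\begin{stat}{Corollary 6}
Let $\lambda_1\ge\dots\ge\lambda_n$ have sum zero, and let
\be
F(\zeta,z)=\zeta^n-c_1(z)\zeta^{n-1}+\dots+(-1)^{n-1}c_{n-1}(z)\zeta+(-1)^n
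\ee
have entire coefficients with $|c_k(t+\ri y)|\le Ce^{(\lambda_1+\dots+\lambda_k)y}$ for $y\ge0$. Suppose that for real $z$ all roots of $F$ lie on the unit circle. Then
\be
F(\zeta,z)=\det\bigl(\zeta-\beta(z)\beta(z)^{T}\bigr),\qquad \beta(z)=\beta_0\Phi(1,z),
\ee
where $\beta_0\in SU(n)$, $\partial_x\Phi=-\frac{\ri z}{2}\Phi\,h(x)$, $\Phi(0,z)=1$, and the $h(x)$ are Hermitian matrices with spectra majorized by $(\lambda_1,\dots,\lambda_n)$. If the $c_k$ have a common real period, then $h$ can be chosen as a step function.
\end{stat}

Now consider the non-trivial diagram automorphisms, the involutive ones of which gave the new models of \cite{FP}. Let $G_\Sigma$ be the compact simply connected group with root system $\Sigma$. It is given by the following table \cite{Zer}.

\begin{center}
\begin{tabular}{c|ccccc}
$G$ & $SU(2n)$ & $SU(2n+1)$ & $Spin(2n+2)$ & $E_6$ & $Spin(8)$\\
order of $\Theta$ & 2 & 2 & 2 & 2 & 3\\ \hline
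$G_\Sigma$ & $Spin(2n+1)$ & $Sp(n)$ & $Sp(n)$ & $F_4$ & $G_2$
\end{tabular}
\end{center}

The pairs $(G,\Theta)$ and $(G_\Sigma,\mathrm{id})$ have the same alcove and the same curves of type $\lambda$. Theorems 1 and 2 therefore have the following consequence.

\begin{stat}{Corollary 7}
For every $\lambda\in\K_+$, the continuous models of $(G,\Theta)$ and of $(G_\Sigma,\mathrm{id})$ have the same trajectories with velocities in the respective sets $C_\lambda$. The periodic trajectories of their $N$-site models, taken over all $N$, also coincide.
\end{stat}

This is a dynamical counterpart of Jantzen's theorem \cite{Jan}, which identifies the twining characters of $G$ with the characters of $G_\Sigma$. The Hamiltonians and the spin phase spaces of the two families differ, and in general $G_\Sigma$ is not the fixed point group of $\Theta$.

\section{Discussion}

We have solved the inverse problem of the projection method for the compact trigonometric models with a free number of sites. A curve in the alcove is a trajectory exactly when its basic characters are band-limited, and finitely many sites suffice for periodic curves. The velocity bound is optimal: by Theorem 1, the infimum of $\int_0^1|H(x)|\,dx$ over all realizations of a curve equals the infimum of $|\lambda|$ over its types.

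Two limitations should be stated. First, we do not characterize the trajectories of a model with a fixed $N$. These form a finite-dimensional family, so a growth condition alone cannot describe them. The integer $N$ produced in Section 5 depends only on $G$, $\Theta$, $\lambda$ and the period, but it is far from minimal. Second, compactness is used in an essential way in (F5) and in the maximum principle. For non-compact real forms the trajectories can pass between non-conjugate Cartan subgroups, and both the inverse problem and the global problem raised in \cite[Section 4]{FP} lie outside the present argument.

Apart from compactness, the lifting argument needs only a holomorphic cross-section and the description of the regular orbits. Section 6 verified these for one family of two-sided actions. It is natural to expect the same results for all Hermann actions.

\appendix

\section{Moving a curve off the walls}

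We prove Lemma 3.2. The function $V=\log\delta$ is concave on the open alcove and tends to $-\infty$ at the walls. Its gradient defines the derivation
\be
Df=\langle\nabla V,\nabla f\rangle=\frac12\sum_{\alpha\in\Sigma_+}\cot\frac{\alpha(q)}{2}\;\partial_\alpha f ,
\ee
familiar from Heckman--Opdam theory \cite{HO}. For a weight $\mu$ and the reflection $s_\alpha$, the product
\be
\cot\frac{\alpha(q)}{2}\,\bigl(e^{-\ri\mu(q)}-e^{-\ri(s_\alpha\mu)(q)}\bigr)
\ee
is a trigonometric polynomial with weights on the segment from $\mu$ to $s_\alpha\mu$. Hence $Dm_\mu$ is a combination of the finitely many $m_{\mu'}$ with $\mu'$ in the convex hull of $W\mu$. It follows that $e^{\varepsilon D}$ is an algebra automorphism of $\mathcal R$ preserving every $\mathcal R(d)$. It is the pull-back by a polynomial map $\phi_\varepsilon$ of $\C^r$, which depends continuously on $\varepsilon$, with $\phi_0=\mathrm{id}$.

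Let $v(\varepsilon)$ solve $v'=\nabla V(v)$, starting in the open alcove. Since $V$ increases along it, the solution exists for all $\varepsilon\ge0$, and $\varpi(e^{v(\varepsilon)})=\phi_\varepsilon(\varpi(e^{v(0)}))$. If $v_*$ is the maximum point of $V$, concavity gives
\be
\frac{d}{d\varepsilon}\,\frac12|v-v_*|^2=\langle\nabla V(v),v-v_*\rangle\le V(v)-V(v_*).
\ee
Integrating and using the monotonicity of $V(v(\varepsilon))$, we obtain
\be
V(v(\varepsilon))\ge V(v_*)-\frac{(\mathrm{diam}\,\A)^2}{2\varepsilon}.
\ee
For $\varepsilon>0$ this confines $v(\varepsilon)$ to a compact subset $\A_\varepsilon$ of the open alcove that does not depend on $v(0)$. By continuity, $\phi_\varepsilon$ maps all of $\varpi(e^\A)$ into $\varpi(e^{\A_\varepsilon})$.

Define $q_\varepsilon$ by $\varpi(e^{q_\varepsilon(t)})=\phi_\varepsilon(c(t))$. The $j$-th component of $\phi_\varepsilon$ is $e^{\varepsilon D}m_j\in\mathcal R(\omega_j(\lambda))$, so $q_\varepsilon$ has type $\lambda$ by (\ref{filt}). It inherits the periods of $q$. It converges uniformly to $q$, because $q\mapsto\varpi(e^q)$ is a homeomorphism of the compact set $\A$ onto its image. \qed

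\section{Folding a loop into a broken geodesic}

We prove Lemma 5.1, following the idea of \cite{BS}. Choose an orthonormal weight basis of the faithful representation, and let $n_k\in\Z$ be the eigenvalues of $\ri\eta$. Then $e^{z\eta}=\mathrm{diag}(w^{-n_k})$. For a $G_\C$-valued germ $a(w)$, meromorphic at $0$, and for $x\in[0,1]$, put
\be
a_x=e^{-xz\eta}\,a\,e^{xz\eta},\qquad d_{kl}(x)=\mathrm{ord}_0\,a_{kl}+x(n_k-n_l).
\ee
Call $a$ {\em $x$-bounded} if $a_x$ is bounded as $y\to\infty$. This means that all $d_{kl}(x)\ge0$.

Suppose that $a$ is $x$-bounded, where $x=j/N$ and $0\le j<N$. Then $a_x$ tends to a limit $\ell\in G_\C$, and $\ell_{kl}\ne0$ exactly when $d_{kl}(x)=0$. In particular $\ell$ commutes with $e^{2\pi x\eta}$. Take the Iwasawa decomposition $\ell=uP$, $u\in G$, for a choice of positive roots that makes $\eta$ dominant. Thus $P_{kl}=0$ whenever $n_k<n_l$. Conjugation by $e^{2\pi x\eta}\in T$ preserves the factors of this decomposition, so by uniqueness $u$ also commutes with $e^{2\pi x\eta}$. Consequently
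\be
\kappa_j=e^{xz\eta}\,u\,e^{-xz\eta}
\ee
is a Laurent polynomial in $w$, and it is $G$-valued on the unit circle.

We claim that $\tilde a=\kappa_j^{-1}a$ is $(x+1/N)$-bounded. Indeed, $\tilde a_x=u^{-1}a_x$ tends to $P$, so its exponents satisfy $\tilde d_{kl}(x)\ge0$. If $n_k\ge n_l$, then $\tilde d_{kl}$ does not decrease with $x$. If $n_k<n_l$, then $P_{kl}=0$ gives $\tilde d_{kl}(x)>0$. Unless the entry vanishes identically, this number is an integer multiple of $(n_l-n_k)/N$, because $n_l-n_k$ divides $N$. Hence $\tilde d_{kl}(x+1/N)\ge0$, as claimed.

The germ $a$ in (\ref{cart}) is $0$-bounded. After $N$ steps we obtain $a=\kappa_0\cdots\kappa_{N-1}\,\hat a$ with $\hat a$ being $1$-bounded. Therefore
\be
B=\bigl(\kappa_0\cdots\kappa_{N-1}e^{z\eta}\bigr)^{-1}\gamma
\ee
equals $\hat a_1a'$ near $w=0$ and is bounded there. It extends to a holomorphic $G_\C$-valued map on the unit disc, with values in $G$ on the circle. By reflection it extends to the Riemann sphere, so it is a constant $u_N\in G$. If $u_j$ denotes the element $u$ of step $j$, then $\gamma=\kappa_0\cdots\kappa_{N-1}e^{z\eta}u_N$ telescopes to (\ref{bs}). \qed

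\begin{thebibliography}{99}

\bibitem{OP} M.A. Olshanetsky and A.M. Perelomov, Phys. Rep. 71 (1981) 313.

\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg, Comm. Pure Appl. Math. 31 (1978) 481.

\bibitem{Res} N. Reshetikhin, Lett. Math. Phys. 63 (2003) 55.

\bibitem{FP} L. Feh\'er and B.G. Pusztai, {\em Spin Calogero models obtained from dynamical $r$-matrices and geodesic motion}, Nucl. Phys. B 734 (2006) 304.

\bibitem{LiXu} L.-C. Li and P. Xu, Commun. Math. Phys. 231 (2002) 257.

\bibitem{AM} A. Alekseev and E. Meinrenken, Math. Res. Lett. 10 (2003) 253.

\bibitem{BL} J. Blom and E. Langmann, Phys. Lett. B 429 (1998) 336.

\bibitem{Poly} A.P. Polychronakos, Nucl. Phys. B 543 (1999) 485.

\bibitem{GN} A. Gorsky and N. Nekrasov, Nucl. Phys. B 414 (1994) 213.

\bibitem{HV} J.W. Helton and V. Vinnikov, {\em Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007) 654.

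\bibitem{LPR} A.S. Lewis, P.A. Parrilo and M.V. Ramana, {\em The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005) 2495.

\bibitem{AMc} J. Agler and J.E. McCarthy, {\em Distinguished varieties}, Acta Math. 194 (2005) 133.

\bibitem{GKVW} A. Grinshpan, D.S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H.J. Woerdeman, {\em Stable and real-zero polynomials in two variables}, Multidimens. Syst. Signal Process. 27 (2016) 1.

\bibitem{Pot} V.P. Potapov, {\em The multiplicative structure of $J$-contractive matrix functions}, Trudy Moskov. Mat. Obshch. 4 (1955) 125.

\bibitem{Haah} J. Haah, {\em Product decomposition of periodic functions in quantum signal processing}, Quantum 3 (2019) 190.

\bibitem{MO} V.A. Marchenko and I.V. Ostrovskii, Mat. Sb. 97 (1975) 540.

\bibitem{CCRSW} R.R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, Adv. Math. 43 (1982) 203.

\bibitem{Don} S.K. Donaldson, {\em Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992) 89.

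\bibitem{Nuij} W. Nuij, {\em A note on hyperbolic polynomials}, Math. Scand. 23 (1968) 69.

\bibitem{BS} R. Bott and H. Samelson, Amer. J. Math. 80 (1958) 964.

\bibitem{Zer} A.J. Zerouali, {\em Twisted conjugation on connected simple Lie groups and twining characters}, arXiv:1811.06507.

\bibitem{St} R. Steinberg, {\em Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965) 49.

\bibitem{Mo} S. Mohrdieck, {\em Conjugacy classes of non-connected semisimple algebraic groups}, Transform. Groups 8 (2003) 377.

\bibitem{Spr} T.A. Springer, {\em Twisted conjugacy in simply connected groups}, Transform. Groups 11 (2006) 539.

\bibitem{MW} S. Mohrdieck and R. Wendt, {\em Twisted conjugacy classes, coadjoint orbits of loop groups, and D-branes in the WZW model}, arXiv:math/0303118.

\bibitem{PS} A. Pressley and G. Segal, {\em Loop Groups}, Oxford University Press, 1986.

\bibitem{Jan} J.C. Jantzen, Bonner Math. Schriften 67 (1973).

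\bibitem{HO} G.J. Heckman and E.M. Opdam, Compositio Math. 64 (1987) 329.

\end{thebibliography}

\end{document}
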